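\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Greenberg's conjecture for CM fields]{Counterexamples to the analogue of Greenberg's conjecture for CM fields}
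\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A CM field with a $p$-adic CM type $\Sigma$ has a distinguished $\bbZ_p$-extension unramified outside $\Sigma$, and its unramified Iwasawa module has been conjectured to be finite. We show that for $p=2,3,5,7$ the $\lambda$-invariant of this module takes arbitrarily large values. For $p=2$ we obtain infinitely many biquadratic counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{G}, Greenberg conjectured that the unramified Iwasawa module of the cyclotomic $\bbZ_p$-extension of a totally real field is finite. There is a close parallel for CM fields. Let $k$ be a CM field and $\Sigma$ a $p$-adic CM type of $k$. Then $k$ has a distinguished $\bbZ_p$-extension $k_\Sigma$ unramified outside $\Sigma$, and Leopoldt's conjecture says that it has no other. These extensions were studied by Fukuda and Komatsu (\cite{FK}) when $k$ is imaginary quadratic, and they are the first step of the towers by which Fujii (\cite{Fu}) proved cases of Greenberg's generalized conjecture. Qi and Stokes extended Greenberg's finiteness criteria to $k_\Sigma$, and conjectured that its unramified Iwasawa module is always finite (\cite[Conjecture 1.2]{QS}). Yanagisawa recently studied the same question for an arbitrary number field with a unique $\Sigma$-ramified $\bbZ_p$-extension (\cite[Problem 1.2]{Y}). He notes that negative examples exist in that generality, but that none seems to be known for a CM field with a $p$-adic CM type.

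In this paper we construct such examples. Our main result (Theorem \ref{main}) says that, for each of the primes $p=2,3,5,7$, there are infinitely many CM fields $k$ of bounded degree for which the $\lambda$-invariant of $k_\Sigma/k$ is positive, and that this invariant is unbounded when the degree is allowed to grow. For $p=2$ the examples of bounded degree are biquadratic fields $\bbQ(\sqrt{-7},\sqrt d)$.

The theorem is unconditional. In \cite{QS} and \cite{Y} the uniqueness of the $\Sigma$-ramified $\bbZ_p$-extension is part of the setting. For $p=2$ our fields are abelian over $\bbQ$, so uniqueness holds by a theorem of Brumer. For $p=3,5,7$ it amounts to Leopoldt's conjecture for the fields that we construct, and we do not verify this (see Remark \ref{remleo}). We obtain no counterexample for $p\geq 11$.

Let us indicate where the examples come from. Let $A$ be an elliptic curve over a number field $M$, with complex multiplication by an imaginary quadratic field $K\subset M$ in which $p=\frp\bar\frp$ splits. If
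$$\dim_K (A(M)\otimes\bbQ)>[M:K],$$
then some $\frp$-adic combination of points of $A(M)$ is trivial at every place, and Kummer theory turns it into an unramified $\bbZ_p$-extension of $M(A[\frp^\infty])$. This is a standard consequence of the descent of Coates (\cite{C}; compare also \cite{CS}). It does not bear on the conjecture as it stands, because $M(A[\frp])$ is almost never a CM field. The new point is that both requirements can be met at once. We take $M=FK$ for a particular real quadratic field $F$, and a curve $A/F$ which, for odd $p$, has a rational $p$-isogeny. For the quadratic twists of $A$, the requirement that the division field be CM is then a condition on the signs of the twisting parameter. The same isogeny supplies a family of twists with three independent points, and we show that every pair of signs occurs in this family. The way in which we pass from isogenous curves with the same $2$-torsion to twists of large rank is due to Rubin and Silverberg (\cite{RS1}), as is the use of an elliptic curve of positive rank as a parameter space (\cite{RS2}), which we need for $p=2$.

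The paper is arranged in the following way. In \S\ref{sectw} we collect what we need about families of quadratic twists. In \S\ref{secconj} we state the conjecture and bound the $\lambda$-invariant from below in terms of Mordell--Weil ranks. In \S\ref{secex} we prove the main theorem, leaving the explicit calculations to the last subsection.

\begin{notation}
Number fields are subfields of a fixed algebraic closure $\overline\bbQ$, and $G_M=\Gal(\overline\bbQ/M)$. Characters, homomorphisms and cohomology of profinite groups are continuous.

For $D\in M^\times$, the character of $M(\sqrt D)/M$ is denoted by $\kappa_D$, and the quadratic twist by $D$ of an elliptic curve $A/M$ is denoted by $A^D$.

We say that $A$ has complex multiplication by $K$ if $\End_{\overline\bbQ}(A)\otimes\bbQ\simeq K$. This isomorphism is always normalized so that $K$ acts on invariant differentials through the inclusion $K\subset\overline\bbQ$. All endomorphisms of $A/M$ are defined over $MK$.

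We write $\bbZ_p^\times=\mu\times(1+2p\bbZ_p)$, where $\mu$ is the group of roots of unity in $\bbQ_p$. For odd $p$ we identify $\mu$ with $\bbF_p^\times$.
\end{notation}

\section{Quadratic twists}\label{sectw}

\subsection{Triads}
Let $F$ be a number field. For a separable polynomial $g\in F[x]$ of degree $3$ or $4$, let $B(g)\subset\bbP^1(\overline\bbQ)$ be the set of the four points at which $g$ has odd order.

\begin{definition}
A \emph{triad} over $F$ is a triple $(g_1,g_2,g_3)$ of separable polynomials in $F[x]$ of degree $3$ or $4$, with $g_1$ a monic cubic, such that
$$B(g_i)=Z\cup\{b_i\}\qquad(i=1,2,3)$$
for a set $Z$ of three points and three distinct points $b_1,b_2,b_3\notin Z$.
\end{definition}

Fix a triad. Let $E_i$ be the smooth projective curve $y_i^2=g_i(x)$, which has genus one, and write $A$ for the elliptic curve $E_1$. Let $C$ and $T$ be the smooth projective curves with function fields
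$$F(C)=F(x,y_1,y_2,y_3),\qquad F(T)=F(x,\,y_2/y_1,\,y_3/y_1).$$
Finally, put
$$\cA=\{a\in F \mid g_1g_2g_3(a)\neq0,\ \ g_2(a)/g_1(a)\in F^{\times2},\ \ g_3(a)/g_1(a)\in F^{\times2}\}.$$
Every $a\in\cA$ lies below a point of $T(F)$, and all but finitely many points of $T(F)$ lie above $\cA$.

\begin{lemma}\label{genus}
The curves $C$ and $T$ are geometrically irreducible, of genus $5$ and $0$ respectively. The function $g_1$ has odd order at every point of $T$ above $Z$.
\end{lemma}

\begin{proof}
At $b_i$ the function $g_i$ has odd order and the other two have even order. So $g_1,g_2,g_3$ are independent modulo squares in $\overline\bbQ(x)$, and $C\to\bbP^1$ is a geometrically irreducible cover with group $\{\pm1\}^3$. It is branched at six points, with ramification index $2$. For $i=2,3$ the function $g_i/g_1$ has odd order exactly at $b_1$ and $b_i$. So the cover $T\to\bbP^1$, of degree $4$, is branched exactly at $b_1,b_2,b_3$. This gives the last assertion, and the Riemann--Hurwitz formula gives the genera.
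\end{proof}

\subsection{Ranks and signs}
The next proposition is a form of the construction in \cite{RS1}.

\begin{proposition}\label{rank}
Suppose that $A$ has complex multiplication by $K$, put $F'=FK$, and suppose that there are nonconstant morphisms $E_2\to A$ and $E_3\to A$ defined over $F'$.

{\rm(i)} For all but finitely many $a\in\cA$ we have $\rank A^{g_1(a)}(F')\geq6$.

{\rm(ii)} The map $\cA\to F'^\times/F'^{\times2}$, $a\mapsto g_1(a)$, has finite fibres.
\end{proposition}

\begin{proof}
(i) Let $\iota$ be the involution of $C$ over $T$. It changes the sign of each $y_i$. The points of the twist $A^{g_1}$ over $F'(T)$ are the $F'$-morphisms $Q:C\to A$ with $Q\circ\iota=-Q$. Let $P_i$ be the composite $C\to E_i\to A$, the second arrow being the identity for $i=1$, and put
$$Q_i=P_i-P_i\circ\iota\in A^{g_1}(F'(T)).$$
If $\omega\neq0$ is an invariant differential on $A$, then $P_i^*\omega=c_i\,dx/y_i$ with $c_i\neq0$, and so $Q_i^*\omega=2c_i\,dx/y_i$. A relation $\sum_i\alpha_iQ_i=0$ with $\alpha_i\in\End_{F'}(A)$ therefore gives $\sum_i\alpha_ic_i/y_i=0$. The functions $1/y_i$ belong to distinct characters of $\{\pm1\}^3$, so all $\alpha_i$ vanish. Hence $A^{g_1}(F'(T))$ has rank at least $6$.

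By Lemma \ref{genus}, $A^{g_1}$ has bad reduction at the points of $T$ above $Z$, so the corresponding elliptic surface does not split over $\overline\bbQ$. For such a surface, Silverman's theorem (\cite[Theorem III.11.4]{S}) says that the specialization map on $A^{g_1}(F'(T))$ is injective at all but finitely many points of $T(F')$. The fibre at a point above $a\in\cA$ is $A^{g_1(a)}$, and (i) follows.

(ii) Fix $D\in F'^\times$. If $g_1(a)\in DF'^{\times2}$, then a point of $T(F)$ above $a$ lifts to an $F'$-rational point of the curve with function field $F'(T)(\sqrt{Dg_1})$. This curve is a twist of $C$, so it has genus $5$, and it has only finitely many $F'$-rational points by Faltings' theorem (\cite{Fa}).
\end{proof}

The functions $g_2/g_1$ and $g_3/g_1$ are regular and nonzero at the points of $Z$, so the hypothesis of the following lemma makes sense.

\begin{lemma}\label{signs}
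Suppose that $F$ is totally real and $T(F)\neq\emptyset$. Suppose also that for each real place $v$ of $F$ there is a point of $Z$, rational over $F_v$, at which $g_2/g_1$ and $g_3/g_1$ are positive. Then for every choice of signs $(s_v)_{v\mid\infty}$ there are infinitely many $a\in\cA$ such that $g_1(a)$ has sign $s_v$ at every $v$.
\end{lemma}

\begin{proof}
By assumption $T(F_v)$ contains a point above $Z$. By Lemma \ref{genus}, $g_1$ changes sign at this point. Hence the subset of $T(F_v)$ on which $g_1$ is finite and has sign $s_v$ is open and nonempty. Since $T$ has genus $0$ and a rational point, it is isomorphic to $\bbP^1$, and $T(F)$ is dense in $\prod_{v\mid\infty}T(F_v)$. The lemma follows.
\end{proof}

\section{The conjecture}\label{secconj}

\subsection{The extension $k_\Sigma$}\label{ksigma}
Let $p$ be a prime number, and $k$ a CM field with maximal totally real subfield $k^+$. A \emph{$p$-adic CM type} of $k$ is a set $\Sigma$ of primes of $k$ such that the set of all primes above $p$ is the disjoint union of $\Sigma$ and its complex conjugate. Fix such a set, and put
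$$U_\Sigma=\prod_{v\in\Sigma}\cO_{k_v}^\times=(\cO_{k^+}\otimes\bbZ_p)^\times.$$
Let $G_\Sigma$ be the Galois group of the maximal abelian extension of $k$ unramified outside $\Sigma$. By class field theory, the quotient of $U_\Sigma$ by the closure of $\cO_k^\times$ is an open subgroup of $G_\Sigma$. Since $\cO_{k^+}^\times$ has finite index in $\cO_k^\times$, we get
$$\Hom(G_\Sigma,\bbQ_p)=\{f\in\Hom(U_\Sigma,\bbQ_p)\mid f(\cO_{k^+}^\times)=0\}.$$
The right hand side contains the nonzero element $\log_p\circ\,\N_{k^+/\bbQ}$. We denote by $k_\Sigma$ the $\bbZ_p$-extension of $k$ which it cuts out. The displayed space is one-dimensional, that is, $k_\Sigma$ is the only $\bbZ_p$-extension of $k$ unramified outside $\Sigma$, if and only if Leopoldt's conjecture holds for $k^+$ and $p$.

For a $\bbZ_p$-extension $k_\infty/k$, let $X(k_\infty)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $k_\infty$. Its $\lambda$-invariant is
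$$\lambda(k_\infty)=\dim_{\bbQ_p}(X(k_\infty)\otimes_{\bbZ_p}\bbQ_p),$$
which is finite by Iwasawa's theorem.

\begin{conjecture}[{\cite[Conjecture 1.2]{QS}; see also \cite[Problem 1.2]{Y}}]\label{conj}
For every CM field $k$ and every $p$-adic CM type $\Sigma$ of $k$, the group $X(k_\Sigma)$ is finite.
\end{conjecture}

\begin{remark}
In the papers cited, the extension is specified by its uniqueness. We have defined it directly, just as the cyclotomic $\bbZ_p$-extension in Greenberg's conjecture is defined without reference to Leopoldt's conjecture.
\end{remark}

\subsection{Characters of CM elliptic curves}
For the rest of this section, $K$ is an imaginary quadratic field of class number one in which $p=\frp\bar\frp$ splits. Let $K_\infty$ be the unique $\bbZ_p$-extension of $K$ unramified outside $\frp$. If $k$ is a CM field containing $K$, then the set $\Sigma$ of its primes above $\frp$ is a $p$-adic CM type, and the compatibility of the reciprocity map with norms shows that
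\begin{equation}\label{comp}
k_\Sigma=kK_\infty.
\end{equation}

Let $A$ be an elliptic curve with complex multiplication by $K$ over a number field $M\supset K$. Its rational Tate module decomposes under $K\otimes\bbQ_p=K_\frp\times K_{\bar\frp}$ into two lines, $V_pA=V_\frp A\oplus V_{\bar\frp}A$. The character of $G_M$ on $V_\frp A$ can be written as $\chi_A\psi_A$, where
$$\chi_A:G_M\longrightarrow\mu,\qquad \psi_A:G_M\longrightarrow1+2p\bbZ_p.$$
For $D\in M^\times$ we have $\chi_{A^D}=\chi_A\kappa_D$.

\begin{lemma}\label{psi}
There is a character $\psi:G_K\to1+2p\bbZ_p$, with kernel $G_{K_\infty}$, such that $\psi_A=\psi|_{G_M}$ for all $M$ and $A$ as above.
\end{lemma}

\begin{proof}
Since $K$ has class number one, there is an elliptic curve $E/K$ with endomorphism ring $\cO_K$. Put $\psi=\psi_E$. The curve $E$ has potentially good reduction everywhere, and on its reduction at a prime not above $\frp$ a generator of $\frp$ acts as a separable isogeny. So the inertia groups at the primes other than $\frp$ act on $V_\frp E$ through finite quotients. As $1+2p\bbZ_p$ is torsion-free, $\psi$ is unramified outside $\frp$. Its image is infinite, because $E$ has finite torsion over any number field. Hence $\psi$ cuts out $K_\infty$.

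The curves $A$ and $E$ are isogenous over a finite extension of $M$, and an isogeny commutes with the normalized actions of $K$. So $\psi_A\psi^{-1}$ has finite order on $G_M$, and is therefore trivial.
\end{proof}

\subsection{Locally trivial classes}
For a number field $M\supset K$ and a character $\chi:G_M\to\mu$, put
$$H^1_0(M,\chi)=\ker\Bigl(H^1(M,\bbQ_p(\chi\psi))\longrightarrow\prod_vH^1(M_v,\bbQ_p(\chi\psi))\Bigr),$$
where $v$ runs over all places of $M$. The following two lemmas are the form of the descent argument that we shall use.

\begin{lemma}\label{points}
Let $A/M$ have complex multiplication by $K$. If $\rank A(M)>2[M:K]$, then $H^1_0(M,\chi_A)\neq0$.
\end{lemma}

\begin{proof}
The Kummer map embeds the $\frp$-component $W$ of $A(M)\otimes\bbQ_p$ in $H^1(M,V_\frp A)$, and
$$\dim_{\bbQ_p}W=\tfrac12\rank A(M)>[M:K].$$
On $W$, localization at $v$ factors through the $\frp$-component $W_v$ of $(\varprojlim_n A(M_v)/p^n)\otimes\bbQ_p$. If $v\nmid p$, the latter space is zero. If $v\mid p$, the logarithm identifies it with $M_v$, on which $K\otimes\bbQ_p$ acts through the natural map $K\otimes\bbQ_p\to M_v$. Thus $W_v=0$ unless $v\mid\frp$, and
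$$\sum_v\dim_{\bbQ_p}W_v=\sum_{v\mid\frp}[M_v:K_\frp]=[M:K].$$
Hence $W\to\bigoplus_vW_v$ has nonzero kernel. Since $V_\frp A\simeq\bbQ_p(\chi_A\psi)$ by Lemma \ref{psi}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lambda}
Let $\chi_1,\ldots,\chi_n:G_M\to\mu$ be distinct characters with $H^1_0(M,\chi_i)\neq0$, and let $k$ be the fixed field of $\bigcap_i\ker\chi_i$. Then $\lambda(kK_\infty)\geq n$.
\end{lemma}

\begin{proof}
Put $k_\infty=kK_\infty$ and $G=\Gal(k_\infty/M)$. The group $G$ is abelian and $\chi_i\psi$ is a nontrivial character of it, so $H^1(G,\bbQ_p(\chi_i\psi))=0$. By the inflation--restriction sequence, a nonzero element of $H^1_0(M,\chi_i)$ restricts to a nonzero $G$-equivariant homomorphism
$$c_i:G_{k_\infty}\longrightarrow\bbQ_p(\chi_i\psi).$$
Its image is compact, hence a pro-$p$ group. It vanishes on every decomposition group, since it comes from a locally trivial class and $G_{k_\infty}$ acts trivially on the coefficients. So $c_i$ factors through $X(k_\infty)$. The elements $c_1,\ldots,c_n$ of $\Hom(X(k_\infty),\bbQ_p)$ belong to distinct characters of $G$, and are therefore linearly independent.
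\end{proof}

\section{Counterexamples}\label{secex}

\subsection{The main theorem}
In this section $(p,K,F)$ is one of the following triples, and $F'=FK$.
$$
\begin{array}{c|cccc}
p&2&3&5&7\\ \hline
K&\bbQ(\sqrt{-7})&\bbQ(\sqrt{-2})&\bbQ(\sqrt{-1})&\bbQ(\sqrt{-3})\\
F&\bbQ(\sqrt7)&\bbQ(\sqrt6)&\bbQ(\sqrt5)&\bbQ(\sqrt{21})
\end{array}
$$
In each case $K$ has class number one and $p$ splits in $K$. We fix a prime $\frp$ of $K$ above $p$. For a CM field $k\supset K$, we always take $\Sigma$ to be the set of primes of $k$ above $\frp$.

\begin{theorem}\label{main}
{\rm(i)} Let $p=2$. There are infinitely many biquadratic fields $k=\bbQ(\sqrt{-7},\sqrt d)$, $d\in\bbQ^\times$, with $\lambda(k_\Sigma)>0$. For every $n$ there is a multiquadratic field $k\supset K$ with $\lambda(k_\Sigma)\geq n$.

{\rm(ii)} Let $p\in\{3,5,7\}$. There are infinitely many CM fields $k\supset K$, of degree dividing $4(p-1)$ over $\bbQ$, with $\lambda(k_\Sigma)>0$. For every $n$ there is a CM field $k\supset K$ with $\lambda(k_\Sigma)\geq n$.

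In particular, Conjecture \ref{conj} is false for $p=2,3,5,7$.
\end{theorem}

\begin{remark}\label{remleo}
Leopoldt's conjecture holds for abelian extensions of $\bbQ$ (\cite{B}). So in (i), $k_\Sigma$ is the unique $\bbZ_2$-extension of $k$ unramified outside $\Sigma$, and the fields in (i) are negative examples to \cite[Problem 1.2]{Y} exactly as it is stated there. The fields in (ii) are negative examples to that problem provided that they satisfy Leopoldt's conjecture. A proof of Leopoldt's conjecture in general has recently been announced by OpenAI (see \cite[\S2, footnote 1]{An}). We make no use of it.
\end{remark}

\begin{remark}
Elliptic curves cannot give examples in the same way for $p\geq11$. Suppose that $p$ is odd and splits in an imaginary quadratic field $K$, and that $A$ is an elliptic curve over a CM field $k\supset K$, with endomorphism ring $\cO_K$ and $A[\frp]\subset A(k)$. By the Weil pairing, $A[p]$ is rational over the CM field $k(\zeta_p)$, which therefore contains the ring class field of $K$ of conductor $p$. Complex conjugation is then central in the Galois group of this ring class field over $\bbQ$, and so the ring class group is killed by $2$. That group has a cyclic subgroup of order $2(p-1)/|\cO_K^\times|$. Hence $p\leq7$.
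\end{remark}

\subsection{Proof of Theorem \ref{main}}
We use the following polynomials. For odd $p$, the upper sign gives $g_2$ and the lower sign gives $g_3$.
\begin{itemize}
\item For $p=2$, with $\varepsilon=8+3\sqrt7$,
\begin{gather*}
g_1=x(x-1)(x+\varepsilon^2),\qquad g_2=x(x-1)(x+\varepsilon^{-2}),\\
g_3=x(x-1)(x-1-\varepsilon^2).
\end{gather*}
\item For $p=3$,
$$g_1=(x-2)(x^2-2),\qquad g_2,g_3=(x+70\pm28\sqrt6)(x^2-2).$$
\item For $p=5$,
$$g_1=x(x^2-\sqrt5),\qquad g_2,g_3=\bigl(x\pm(108\sqrt5-240)\bigr)(x^2-\sqrt5).$$
\item For $p=7$,
$$g_1=x^3-98,\qquad g_2,g_3=\Bigl(1+(28\pm12\sqrt{21})\bigl(\tfrac{3}{14}x-1\bigr)\Bigr)(x^3-98).$$
\end{itemize}
Each of these is a triad over $F$. The set $Z$ consists of $\infty$ and the roots of the common quadratic factor if $p\leq5$, and of the roots of $x^3-98$ if $p=7$. We keep the notation $A$, $E_i$, $T$, $\cA$ of \S\ref{sectw}. The $j$-invariant of $A$ is $255^3$, $20^3$, $1728$, $0$ for $p=2,3,5,7$ respectively, so $A$ has complex multiplication by $K$ (see \cite[Appendix A, \S3]{S}).

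The next three statements are proved in \S\ref{calc}.

\begin{proposition}\label{isog}
There are nonconstant morphisms $E_2\to A$ and $E_3\to A$ defined over $F'$. If $p$ is odd, then $A$ has a $G_F$-stable subgroup of order $p$.
\end{proposition}

\begin{lemma}\label{odd}
If $p$ is odd, the hypotheses of Lemma \ref{signs} hold.
\end{lemma}

\begin{lemma}\label{two}
Let $p=2$. The character $\chi_A$ of $G_{F'}$ is equal to $\kappa_e$ for some $e\in\{1,2\}$, and there are infinitely many $a\in\cA$ with $g_1(a)\in\bbQ^\times F^{\times2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Since $[F':K]=2$, Propositions \ref{isog} and \ref{rank} (i) and Lemma \ref{points} show that
\begin{equation}\label{nonzero}
H^1_0(F',\chi_A\kappa_{g_1(a)})\neq0\quad\text{for all but finitely many }a\in\cA.
\end{equation}
By Proposition \ref{rank} (ii), any infinite subset of $\cA$ gives infinitely many distinct characters $\chi_A\kappa_{g_1(a)}$ of $G_{F'}$.

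(i) By Lemma \ref{two}, there are infinitely many classes $d\in\bbQ^\times/\bbQ^{\times2}$ with $H^1_0(F',\kappa_d)\neq0$. We have $F'=K(\sqrt{-1})$. Shapiro's lemma is compatible with localization, so it gives
$$H^1_0(F',\kappa_d)\simeq H^1_0(K,\kappa_d)\oplus H^1_0(K,\kappa_{-d}).$$
Hence there are $d_1,d_2,\ldots\in\bbQ^\times$ for which the characters $\kappa_{d_i}$ of $G_K$ are distinct and nontrivial, and $H^1_0(K,\kappa_{d_i})\neq0$. The fields $K(\sqrt{d_i})$ and $K(\sqrt{d_1},\ldots,\sqrt{d_n})$ are imaginary and abelian over $\bbQ$, hence CM. They have the required properties by Lemma \ref{lambda}, applied with $M=K$, and (\ref{comp}).

(ii) Let $\xi:G_F\to\bbF_p^\times=\mu$ be the character of the subgroup in Proposition \ref{isog}. We claim that
$$\xi|_{G_{F'}}=\chi_A.$$
An element $\tau\in G_F\setminus G_{F'}$ acts on the endomorphisms of $A$ by complex conjugation, so it interchanges $V_\frp A$ and $V_{\bar\frp}A$. The composition factors of the $G_{F'}$-module $A[p]$ are therefore $\chi_A$ and its conjugate by $\tau$. One of them is $\xi|_{G_{F'}}$, which is invariant under conjugation by $\tau$. This proves the claim.

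By Lemmas \ref{odd} and \ref{signs}, there are infinitely many $a\in\cA$ such that, at both real places $v$ of $F$, the sign of $g_1(a)$ is the value of $\xi$ on a complex conjugation at $v$. For such $a$ the character $\xi\kappa_{g_1(a)}$ of $G_F$ is trivial on all complex conjugations. Together with (\ref{nonzero}), this gives characters $\xi_1,\xi_2,\ldots:G_F\to\mu$ with the following properties:
\begin{itemize}
\item the field $F_i$ cut out by $\xi_i$ is totally real;
\item the restrictions $\chi_i=\xi_i|_{G_{F'}}$ are distinct;
\item $H^1_0(F',\chi_i)\neq0$.
\end{itemize}
The extension of $F'$ cut out by $\chi_i$ is $KF_i$, a CM field of degree dividing $4(p-1)$. There are infinitely many of these fields, since each one arises from only finitely many characters. The extension cut out by $\chi_1,\ldots,\chi_n$ is the CM field $KF_1\cdots F_n$. We conclude by Lemma \ref{lambda}, applied with $M=F'$, and (\ref{comp}).
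\end{proof}

\begin{remark}
The proof gives more than the inequality $\lambda(k_\Sigma)\geq n$. It produces a $\bbZ_p^n$-extension of $k_\Sigma$ in which every prime splits completely, and on whose Galois group $\Gal(k_\Sigma/k)$ acts through $\psi$. So the quotient of $X(k_\Sigma)$ by the decomposition groups above $p$ is infinite as well, and the zero of the characteristic polynomial that we find lies at a character of infinite order.
\end{remark}

\subsection{Proofs of Proposition \ref{isog} and Lemmas \ref{odd} and \ref{two}}\label{calc}
We recall V\'elu's formula (\cite{V}). Let $g=x^3+a_2x^2+a_4x+a_6$, and let $H$ be a subgroup of odd order of the elliptic curve $y^2=g(x)$. Put
$$v=\sum_r2g'(r),\qquad w=\sum_r\bigl(4g(r)+2rg'(r)\bigr),$$
where $r$ runs over the distinct $x$-coordinates of the nonzero points of $H$. Then the quotient by $H$ is the curve
\begin{equation}\label{velu}
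y^2=g(x)-5vx-4a_2v-7w.
\end{equation}

\begin{proof}[Proof of Proposition \ref{isog}]
\emph{The case $p=2$.} We have $g_1(-\varepsilon^2x)=-\varepsilon^6g_2(x)$ and $g_1(1-x)=-g_3(x)$. Since $\sqrt{-1}\in F'$, the three curves are isomorphic over $F'$.

For odd $p$ we shall find a $G_F$-stable subgroup $H\subset A$ of order $p$ with $A/H\simeq E_2$ over $F'$. The dual isogeny then gives the morphism $E_2\to A$. The curve $E_3$ needs no separate treatment. For $p=5$ we have $g_3(x)=-g_2(-x)$ and $\sqrt{-1}\in F'$. For $p=3,7$ the curve $A$ is defined over $\bbQ$, and $E_3$ is the conjugate of $E_2$ under $\Gal(F'/K)$.

\emph{The case $p=3$.} Put $s=\sqrt6$ and $\eta=5+2s$. We have
$$g_1(s)=4s-8,\qquad g_1'(s)=16-4s,\qquad g_1''(s)=6s-4,$$
so $2g_1(s)g_1''(s)=g_1'(s)^2$. Thus the two points with $x=s$ are flexes, and they generate a $G_F$-stable subgroup $H$ of order $3$. Here $v=32-8s$ and $w=48s-80$, and (\ref{velu}) is
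\begin{align*}
y^2&=x^3-2x^2+(40s-162)x+820-400s\\
&=(x-10)\bigl((x+4)^2-2\eta^{-2}\bigr).
\end{align*}
Replacing $x$ by $-4-\eta^{-1}x$ turns the right hand side into $-\eta^{-3}g_2(x)$. Since $-\eta=(2+s)^2/(-2)$ is a square in $F'$, we get $A/H\simeq E_2$ over $F'$.

\emph{The case $p=5$.} Put $s=\sqrt5$ and $\eta=2+s$. Let $r_1\neq r_2$ be the roots of
$$x^2-(5+s)x+5+2s.$$
Their squares are the roots of $X^2-(20+6s)X+45+20s$. This can be rewritten as
$$\frac{(r_i^2+s)^2}{4r_i(r_i^2-s)}=\frac{5+2s}{r_i}=\frac{r_1r_2}{r_i}.$$
The left hand side is the duplication formula on $A$. So a point $P$ with $x(P)=r_1$ has $x(2P)=r_2$ and $x(4P)=r_1$, and hence has order $5$. The group $H$ generated by $P$ is $G_F$-stable. Here $v=120+32s$ and $w=920+320s$, and (\ref{velu}) is
\begin{align*}
y^2&=x^3-(600+161s)x-(6440+2240s)\\
&=(x+8s)\bigl((x-4s)^2-s\eta^4\bigr).
\end{align*}
Since $12s\eta^{-2}=108s-240$, replacing $x$ by $4s+\eta^2x$ turns the right hand side into $\eta^6g_2(x)$. Hence $A/H\simeq E_2$.

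\emph{The case $p=7$.} Put $s=\sqrt{21}$ and
$$h(x)=x^3-7(3+s)x^2+14(21+5s)x-196(5+s).$$
As $r$ runs over the roots of $h$, the numbers $X=-r^3/98$ are the roots of
$$X^3+(282+66s)X^2+(3072+672s)X+64(55+12s).$$
The product of this cubic and its conjugate is
$$q(X)=X^6+564X^5-5808X^4-123136X^3-189696X^2-49152X+4096.$$
The $7$-division polynomial of $y^2=x^3+c$ is $c^8(7X^2-4X+16)q(X)$, with $X=x^3/c$. So the roots of $h$ are $x$-coordinates of points of order $7$ on $A$. Embed $F$ in $\bbR$ so that $s>0$. Then $h(5)<0$, $h(6)>0$ and $h(10)<0$, so $h$ has three real roots, all greater than $98^{1/3}$. They are therefore the $x$-coordinates of the nonzero points of the group $H=A(\bbR)[7]$, which has order $7$. Since $h\in F[x]$, this group is $G_F$-stable.

The squares and the cubes of the roots of $h$ have sums $882+154s$ and $27636+6468s$. Hence (\ref{velu}) is $y^2=x^3+a'x+b'$, where
$$a'=-420(63+11s),\qquad b'=-98(19657+4620s).$$
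On the other hand, a genus one curve $y^2=(x^3+c)(\alpha x+\beta)$ has a rational point, so it is isomorphic to its Jacobian. By the invariant theory of binary quartics (see \cite[\S3.6]{Cr}), the Jacobian is
$$y^2=x^3-3c\alpha\beta x+c^2\alpha^3+c\beta^3.$$
For $E_2$ we have $c=-98$, $\alpha=3m/14$ and $\beta=1-m$, where $m=28+12s$ satisfies $m^2=56m+2240$. We find
\begin{align*}
-3c\alpha\beta&=63(m-m^2)=9a',\\
c^2\alpha^3+c\beta^3&=\tfrac72\bigl(27m^3+28(m-1)^3\bigr)=-27b'.
\end{align*}
So $E_2$ is the quadratic twist of $A/H$ by $-3$, and the two curves are isomorphic over $F'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{odd}]
If $p=3$ or $5$, then $\infty\in Z$, and $g_2/g_1$ and $g_3/g_1$ take the value $1$ there. This verifies both hypotheses.

Let $p=7$. The two quotients take the value $1$ at $x=14/3$, so $T(F)\neq\emptyset$. At either real place of $F$, their values at the point $98^{1/3}\in Z$ are the two real numbers
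$$1-(28\pm12\sqrt{21})(1-\theta),\qquad\text{where }\theta=(27/28)^{1/3}<1.$$
The one with the lower sign is positive, because $28-12\sqrt{21}<0$. Put $m=28+12\sqrt{21}$. The other is positive if and only if $1-1/m<\theta$, that is, $28(m-1)^3<27m^3$. Using $m^2=56m+2240$, we compute
$$28(m-1)^3-27m^3=756(m-83)=756(12\sqrt{21}-55).$$
This is negative, since $12^2\cdot21=55^2-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
The $4$-division field of a curve $y^2=(x-e_1)(x-e_2)(x-e_3)$ is generated by $\sqrt{-1}$ and the square roots of the $e_i-e_j$. For $A$ these differences are, up to sign, $1$, $\varepsilon^2$ and $1+\varepsilon^2=8(3+\sqrt7)^2$. So $F'(A[4])=F'(\sqrt2)$. An element of $G_{F'(\sqrt2)}$ thus acts on $V_2A$ with eigenvalues in $1+4\bbZ_2$, and lies in the kernel of $\chi_A$. This proves the first assertion.

Let $u,t\in\bbQ^\times$ satisfy
\begin{equation}\label{param}
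8(u^2-1)(t^2-63)=255\,ut.
\end{equation}
Put $m=tu$ and $m'=t/u$. Then (\ref{param}) says that
$$8\Bigl(m+\frac{63}{m}\Bigr)-127=8\Bigl(m'+\frac{63}{m'}\Bigr)+128.$$
Call this rational number $a$. Each value of $a$ comes from only finitely many pairs $(u,t)$. Since $\varepsilon^{\pm2}=127\pm48\sqrt7$, we have
$$a+\varepsilon^{\pm2}=\frac{8(m\pm3\sqrt7)^2}{m},\qquad a-1-\varepsilon^2=\frac{8(m'-3\sqrt7)^2}{m'}.$$
As $m/m'=u^2$, it follows that $a\in\cA$ and $g_1(a)\in2ma(a-1)F^{\times2}$, provided that $a\neq0,1$.

It remains to show that (\ref{param}) has infinitely many rational solutions. As a quadratic equation in $t$ it has discriminant $9(1792u^4+3641u^2+1792)$, so it defines a curve birational to
$$Y^2=1792u^4+3641u^2+1792.$$
This curve has genus one and contains the point $(1,85)$. It is therefore isomorphic to its Jacobian,
$$y^2=x\bigl(x^2-2\cdot3641x+3641^2-4\cdot1792^2\bigr)=x(x-57)(x-7225).$$
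The Jacobian contains the point $P=(25,2400)$. The tangent at $P$ has slope $31/3$, so the $x$-coordinate of $2P$ is not an integer. By the Nagell--Lutz theorem $P$ has infinite order, and the proof is complete.
\end{proof}

\end{document}
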